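\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\setcounter{tocdepth}{1}

\title[Convex exhaustions of toric-focus base spaces]{Convex exhaustions of toric-focus base spaces and their classification in three degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The base space of an integrable Hamiltonian system with elliptic and focus-focus singularities need not be convex: monodromy can prevent two points from being joined by a straight line. We show that another form of convexity always survives, in every dimension and without any symmetry assumption. If the symplectic manifold is closed and the base has non-empty boundary, then the base carries a canonical concave piecewise integral affine function which vanishes on the boundary and is nowhere locally constant. As a consequence, the base retracts onto a polyhedron of lower dimension, and its boundary is connected unless it is an interval bundle. If the symplectic manifold is monotone, the base is a star-shaped ball. For three degrees of freedom we determine all topological types of bases with boundary.
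\end{abstract}

\subjclass{37J35, 53D12, 53D37, 53A15, 52A01}
\keywords{integrable system, toric-focus, convexity, integral affine structure, disc potential}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the global shape of the base space of a toric-focus integrable system, i.e., a system whose singularities are non-degenerate and have no hyperbolic components. Such a base $\cB$ is a manifold with corners, with an integral affine structure which is singular in codimension two. When the system is toric, $\cB$ is a convex polytope. One would like to know how much of this convexity remains in general.

Ratiu, Wacheux and Zung \cite{RWZ} call $\cB$ convex if any two of its points are joined by a straight line. They prove that a compact base with boundary is convex in two situations:

- The system has two degrees of freedom. The base is then a disc, an annulus or a M\"obius band.

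- The system has $n$ degrees of freedom and a global $\mathbb T^{n-1}$-symmetry.

\noindent They also show that, starting from three degrees of freedom, convexity fails without the symmetry, even when $\cB$ is a cube. This leaves open whether a general base is convex in any global sense, and whether its topology is restricted at all.

Our starting point is that the convexity of a Delzant polytope $\{\ell_i\ge 0\}$ can also be expressed by one function. The function $\min_i\ell_i$ is concave, its slopes are non-zero integral covectors, and its superlevel sets shrink the polytope to a set of lower dimension. We prove that such a function exists on every compact toric-focus base with boundary.

In the statements below $M$ is a closed connected symplectic manifold of dimension $2n\ge4$, and $\cB$ is the base of a toric-focus system on $M$ with $\partial\cB\neq\emptyset$. The last condition is automatic for integrable systems in the classical sense, given by a global momentum map.

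\subsection*{Convexity results in all dimensions}\hfill

$\bullet$ (Theorem \ref{thm:main}) \textit{Existence of a concave exhaustion}: The function $\min_i\ell_i$, defined near $\partial\cB$ by the elliptic actions, extends canonically to a function $\Psi$ on $\cB$ which is concave along all straight lines, piecewise integral affine, and nowhere locally constant.

$\bullet$ (Theorem \ref{thm:spine}) \textit{Retraction onto a spine}: $\cB$ deformation retracts onto the set where $\Psi$ is maximal. This set is a connected polyhedron of dimension at most $n-1$, and it contains every straight segment whose ends lie in it.

$\bullet$ (Theorem \ref{thm:connected}) \textit{Connectedness of the boundary}: Either $\partial\cB$ is connected and $\pi_1(\partial\cB)\to\pi_1(\cB)$ is onto, or $\cB$ has no corners and is an interval bundle over a closed hypersurface.

$\bullet$ (Theorem \ref{thm:monotone}) \textit{The monotone case}: If $[\omega]$ is a positive multiple of $c_1(M)$, then $\cB$ is a ball, one of its points is joined to all the others by straight lines, and $\pi_1(M)$ is a finite Abelian group.

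\subsection*{Three degrees of freedom}\hfill

$\bullet$ (Theorem \ref{thm:three}) \textit{Classification of bases}: If $n=3$, then $\cB$ is a ball, a solid torus, a solid Klein bottle, or an interval bundle over the sphere, the projective plane, the torus or the Klein bottle. All of these occur.

\subsection*{What is not proved}\hfill

For $n\ge4$ and non-monotone $M$ we do not determine the spine. We do not know whether a completely elliptic fixed point forces $\cB$ to be a ball; for $n=3$ our results leave open the solid torus and the solid Klein bottle. The statements above do not mention Floer theory, but their proofs use it: we quote Fukaya's construction of the $A_\infty$ algebra of a Lagrangian submanifold, which rests on Kuranishi structures.

\subsection*{Organization of the paper}\hfill

Section \ref{sec:overview} places the results among earlier ones. Section \ref{sec:boxes} recalls the local affine geometry of $\cB$. In Section \ref{sec:potential} we attach a number to each Lagrangian torus, and in Section \ref{sec:function} we show that on the fibers these numbers form the function $\Psi$. Sections \ref{sec:global} and \ref{sec:three} contain the global consequences and use only affine geometry and topology.

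\section{A brief overview of earlier work}\label{sec:overview}

\subsection{Convexity of base spaces}\hfill

The toric case is covered by the theorems of Atiyah \cite{At}, Guillemin--Sternberg \cite{GS} and Delzant \cite{De}. V\~u Ng\d{o}c \cite{VN} attached convex polygons to semitoric systems in dimension four. The topological types of two-dimensional toric-focus bases were found by Zung \cite{Zu2} and by Leung and Symington \cite{LS}, and their convexity was studied in \cite{RWZ}. These arguments measure the turning of curves on an affine surface, and they have no direct analogue in higher dimensions.

In dimension two, functions like $\Psi$ appear as the tropical wave fronts of Mikhalkin and Shkolnikov \cite{MS} and as the height function of Schmitz \cite{Sch}. The passage from a concave function to a retraction is modeled on the soul theorem of Cheeger and Gromoll \cite{CG}. Theorem \ref{thm:connected} is a symplectic counterpart of the connectedness principle of Shokurov and Koll\'ar for log Calabi--Yau pairs; see \cite{Ko}.

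\subsection{Concave functions from holomorphic discs}\hfill

The closest earlier work is that of Shelukhin, Tonkonog and Vianna \cite{STV}. They attach to a Lagrangian submanifold the least area of a class of discs which contributes to its symmetrized $A_\infty$ operations. They prove that this number is concave under isotopies with linear flux, and they apply this to Lagrangian fibrations. The idea of obtaining concavity from least areas and from Fukaya's trick is theirs, and we keep their letter $\Psi$.

Their invariant involves discs of all Maslov indices. For our purposes it is essential that the function have no constant pieces, since every base with boundary carries the useless concave function $\min(\varepsilon,\min_i\ell_i)$. We therefore keep only the non-constant part of the potential, in Maslov index two. The difficulty is that the fibers may be obstructed by discs of non-positive index and smaller area, so that the naive count of discs of index two is not an invariant. We deal with this by passing to polyvector fields. The use of Kontsevich's formality theorem to normalize $A_\infty$ structures on an exterior algebra is borrowed from Seidel \cite{Se} and Efimov \cite{Ef}.

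\section{Toric-focus base spaces}\label{sec:boxes}

\subsection{Conventions}\hfill

We use the setting of \cite[\S\S4--6]{RWZ}. A \textbf{\textit{toric-focus system}} is a singular Lagrangian torus fibration $M\to\cB$, given near each fiber by a momentum map, whose singularities are non-degenerate in the sense of \cite{Zu1} and have no hyperbolic components. Action functions generate flows of period one.

The boundary and corners of $\cB$ correspond to elliptic components. Near a boundary point, the actions which vanish on the facets through it are called the \textbf{\textit{elliptic actions}} and are denoted by $\ell_i\ge0$. Points with a focus-focus component are \textbf{\textit{focus points}}, and all other points are \textbf{\textit{regular}}.

The set $\cB^\circ$ of regular interior points is connected. For $x\in\cB^\circ$, the group $H_1(L_x;\ZZ)$ of the fiber $L_x$ is the lattice of integral covectors at $x$. If a class $\beta\in H_2(M,L_x;\ZZ)$ is carried along with $x$, then its area $\omega_x(\beta)$ is an affine function of $x$ with differential $\partial\beta$.

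A \textbf{\textit{straight line}} is locally an affinely parametrized line in the regular part, or a limit of such lines. So a continuous function which is concave along regular lines is concave along all straight lines.

\subsection{Boxes}\hfill

Near a point $x$ with $m\ge0$ focus-focus components there are topological coordinates
\[
F_1,\dots,F_m,\quad G_1,\dots,G_m,\quad L_1,\dots,L_{n-2m},
\]
centered at $x$, with the following properties; see \cite[\S5]{RWZ}.

\begin{itemize}
\item The $F_i$ and $L_j$ are single-valued affine functions, and they are part of a smooth coordinate system. The elliptic actions are among the $L_j$.
\item The focus points form the sets $\cS_i=\{F_i=0,\ G_i=g_i\}$, where $g_i$ is a continuous function of the other coordinates which vanishes at $x$. The part of the \textbf{\textit{wall}} $\{F_i=0\}$ where $G_i<g_i$ is its \textbf{\textit{left side}}, and the part where $G_i>g_i$ is its \textbf{\textit{right side}}.
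\item Put $G_i'=G_i+k_i\max(F_i,0)$, where $k_i>0$ is the monodromy index. Both $G_i$ and $G_i'$ are affine away from the wall $\{F_i=0\}$. The function $G_i$ is affine across the left side, and $G_i'$ is affine across the right side.
\item Away from the walls, the integral covectors form a lattice commensurable with the one spanned by the differentials of the coordinates.
\end{itemize}

A \textbf{\textit{box}} centered at $x$ is a small neighborhood
\[
Q=\{|F_i|\le\delta,\ |L_j|\le\delta,\ G_i\ge-\delta',\ G_i'\le\delta'\},\qquad \delta'>2k_i\delta .
\]
Fixing the signs of all the $F_i$ gives the closed \textbf{\textit{orthants}} of $Q$. Each orthant is a convex polyhedron containing $x$, and segments in it are straight lines. If $m\ge1$, we denote by $x^\pm$ the two regular points with $F=L=0$ and $G_1=\dots=G_m=\pm\delta'/2$.

Changes of these coordinates are piecewise affine, so $\cB$ is a piecewise linear (PL) manifold.

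\subsection{Two lemmas on boxes}\hfill

Let $a,b\in Q$ satisfy $F_i(a)<0<F_i(b)$ and $F_j(a)F_j(b)>0$ for $j\ne i$. The \textbf{\textit{left chord}} from $a$ to $b$ is the segment in the coordinates $(F,G,L)$. The \textbf{\textit{right chord}} is the segment in the coordinates where $G_i$ is replaced by $G_i'$. The following observation is taken from \cite[\S7]{RWZ}.

\begin{lemma}\label{lem:chords}
Both chords lie in $Q$. They meet the wall at points $c$ and
\[
c'=c+s\,\partial_{G_i},\qquad s=k_i\frac{|F_i(a)|F_i(b)}{|F_i(a)|+F_i(b)}>0,
\]
respectively. The left chord is a straight line if $G_i\le g_i$ at $c$, and the right chord is a straight line if $G_i\ge g_i$ at $c'$. In particular at least one chord is straight.
\end{lemma}

\begin{proof}
Along either chord $G_i$ is concave and $G_i'$ is convex, so the inequalities defining $Q$ are preserved. The formula for $c'$ follows from $G_i'(a)=G_i(a)$ and $G_i'(b)=G_i(b)+k_iF_i(b)$. The rest follows from the description of the affine structure across the wall.
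\end{proof}

\begin{lemma}\label{lem:vertical}
Let $u$ be continuous and concave along lines on the regular part of a box centered at a focus point $x$. Suppose that near $x^+$, and also near $x^-$, it depends only on $(F,L)$. Then $u$ is given by one and the same function of $(F,L)$ near $x^+$, $x^-$ and $x$.
\end{lemma}

\begin{proof}
Take a point near $x$ which lies on no wall. The line through it in the direction $\sum_i\partial_{G_i}$ is regular and passes near $x^+$ and $x^-$. Along this line $u$ is concave, and it is constant near both of these points, so it is constant in between. Such lines are dense.
\end{proof}

\section{The potential of a Lagrangian torus}\label{sec:potential}

Let $L\subset M$ be a Lagrangian torus with a flat metric, an orientation and its translation invariant spin structure. Write $\Lambda=H^*(L;\RR)$, and let $\mu$ be the Maslov class. Its values are even.

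\subsection{The $A_\infty$ algebra}\hfill

Let $\mathfrak c=\prod_{k\ge0}\operatorname{Hom}(\Lambda^{\otimes k},\Lambda)$ be the Hochschild complex of the exterior algebra $\Lambda$. A map of degree $d-k$ with $k$ inputs has degree $d$. With the Gerstenhaber bracket, and up to a shift of degrees, $\mathfrak c$ is a differential graded Lie algebra.

A \textbf{\textit{gap monoid}} is a submonoid $\Gamma\subset H_2(M,L;\ZZ)$ whose non-zero elements have positive area, with only finitely many below any given bound. We use formal series in variables $q^\beta$, $\beta\in\Gamma$, where $q^\beta$ has degree $\mu(\beta)$. We write $O(q)$ for a series with no term $\beta=0$.

If $J$ is an almost complex structure tamed by $\omega$, then the classes of $J$-holomorphic spheres and of $J$-holomorphic discs with boundary on $L$ generate a gap monoid $\Gamma_J$, by Gromov compactness.

\begin{theorem}[Fukaya \cite{Fu}; see also \cite{FOOO,STV,Yu}]\label{thm:fukaya}
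There are operations $\mathfrak m_{k,\beta}\colon\Lambda^{\otimes k}\to\Lambda$ of degree $2-k-\mu(\beta)$, for $k\ge0$ and $\beta\in\Gamma_J\setminus\{0\}$, which together with the cup product satisfy the curved $A_\infty$ relations. That is, $\mathfrak m=\sum_\beta q^\beta\mathfrak m_\beta$ is a Maurer--Cartan element of $\mathfrak c$. They have the following properties.

{\rm(i)} Different choices of $J$ and of the auxiliary data give Maurer--Cartan elements which are gauge equivalent over a larger gap monoid.

{\rm(ii)} For $a\in H^1(L;\RR)$, the sum of the results of inserting $a$ at all possible places in $\mathfrak m_{k+1,\beta}$ equals $\langle\partial\beta,a\rangle\,\mathfrak m_{k,\beta}$.

{\rm(iii)} Let $\varphi$ be a diffeomorphism of $M$ such that $\varphi(L)$ is Lagrangian and $\varphi_*J$ is tamed by $\omega$. Then the operations of $(L,J)$, transported by $\varphi$, are an admissible choice for $(\varphi(L),\varphi_*J)$.

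{\rm(iv)} Suppose that $\mu(\beta)=2$, that $\beta$ is not a sum of two non-zero elements of $\Gamma_J$, and that its holomorphic representatives are regular discs. Then $\mathfrak m_{0,\beta}\in H^0(L)$ is the degree of the boundary evaluation map.
\end{theorem}

Property (i) is invariance under pseudo-isotopy, (ii) is the divisor axiom, and (iii) is known as Fukaya's trick. We make no assumption on $\mathfrak m_0$: the torus may be obstructed.

\subsection{Passage to polyvector fields}\hfill

Let $b$ denote the variable in $H^1(L;\RR)$. The space $\mathfrak t=\RR[[b]]\otimes\Lambda$ consists of the formal polyvector fields on $H^1(L;\RR)$. We give it the Schouten bracket and the zero differential. An element $a\in H^1(L;\RR)$ is the constant vector field $\partial_a$.

\begin{theorem}[Kontsevich \cite{Kon}; see \cite{CF,Se} for exterior algebras]\label{thm:formality}
There is a graded $L_\infty$ quasi-isomorphism $U=(U_k)_{k\ge1}$ from $\mathfrak c$ to $\mathfrak t$ such that $U_1$ sends a cocycle $c=(c_k)$ to $\sum_kc_k(b,\dots,b)$.
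\end{theorem}

Here $U$ is a quasi-inverse of Kontsevich's morphism. We fix it, and put
\[
\pi=\sum_{k\ge1}\frac1{k!}U_k(\mathfrak m,\dots,\mathfrak m)=\sum_\beta q^\beta\pi_\beta .
\]
Each $\pi_\beta$ is a finite sum, and it is a polyvector field of degree $2-\mu(\beta)$.

\begin{definition}
The \textbf{potential} of $L$ is the part $W=\sum_{\mu(\beta)=2}q^\beta W_\beta$ of $\pi$ which consists of functions. We put
\[
\mathcal N=\{\beta\mid W_\beta\in\RR[[b]]\text{ is not constant}\},\qquad
\Psi(L)=\min_{\beta\in\mathcal N}\omega(\beta)\in(0,+\infty].
\]
\end{definition}

Note that $W$ and $\mathcal N$ are determined by the operations $\mathfrak m_{k,\beta}$ alone. The areas enter only in the last formula.

\begin{proposition}\label{prop:potential}
{\rm(i)} The number $\Psi(L)$ does not depend on $J$ or on the auxiliary data.

{\rm(ii)} If $\beta\in\mathcal N$ and $\omega(\beta)=\Psi(L)$, then $\partial\beta\ne0$.

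{\rm(iii)} If $\mu(\beta)=2$ and $\beta$ is not a sum of two non-zero elements of $\Gamma_J$, then $W_\beta=\mathfrak m_{0,\beta}\,e^{\langle\partial\beta,b\rangle}$.
\end{proposition}

\begin{proof}
(i) An $L_\infty$ morphism preserves gauge equivalence. So a change of the choices replaces $\pi$ by $e^{\operatorname{ad}\xi}\pi$, where $\xi=\sum_{\beta\ne0}q^\beta\xi_\beta$ and $\xi_\beta$ is a polyvector field of degree $1-\mu(\beta)$. This degree is odd, hence at least $1$ whenever $\xi_\beta\neq0$.

The bracket of a $j$-vector field and an $l$-vector field has degree $j+l-1$. For $j\ge1$ it is a function only when $j=1$ and $l=0$. Hence $W$ is replaced by $e^XW$, where $X=O(q)$ is the vector field part of $\xi$. The other parts of $\pi$ do not contribute, however small their areas may be.

Since $X$ kills constants, every term of $e^XW-W$ has a class $\beta+\gamma$ with $\beta\in\mathcal N$ and $\omega(\gamma)>0$. Therefore the terms of area at most $\Psi(L)$ are unchanged. If $\mathcal N$ is empty, then all of $W$ is unchanged.

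(ii) For $a\in H^1(L;\RR)$, let $D_a$ be the derivation $q^\beta\mapsto\langle\partial\beta,a\rangle q^\beta$. Regard $a$ as a Hochschild cochain without inputs. It is a cocycle, because $\Lambda$ is graded commutative, and $U_1(a)=\partial_a$. The divisor axiom says that
\[
D_a\mathfrak m=\pm\,\delta_{\mathfrak m}a ,
\]
where $\delta_{\mathfrak m}$ is the Hochschild differential twisted by $\mathfrak m$.

The tangent map $T=\sum_{k\ge0}\frac1{k!}U_{k+1}(\,\cdot\,,\mathfrak m,\dots,\mathfrak m)$ is a chain map from $\delta_{\mathfrak m}$ to $[\pi,\cdot\,]$. By the chain rule, $T(D_a\mathfrak m)=D_a\pi$. Thus
\[
D_a\pi=\pm[\pi,Ta],\qquad Ta=\partial_a+O(q).
\]
The terms of $Ta$ have odd degree. Taking the parts which consist of functions, as in (i), we get $D_aW=\pm(\partial_a+X_a)W$ with a vector field $X_a=O(q)$.

All terms of $X_aW$ have area greater than $\Psi(L)$. So for the given class $\beta$,
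\[
\langle\partial\beta,a\rangle\,W_\beta=\pm\,\partial_aW_\beta\qquad\text{for all }a .
\]
If $\partial\beta$ were zero, then $W_\beta$ would be constant, which contradicts $\beta\in\mathcal N$.

(iii) In this case $\mathfrak m_\beta$ is a cocycle and $W_\beta=U_1(\mathfrak m_\beta)=\sum_k\mathfrak m_{k,\beta}(b,\dots,b)$. The divisor axiom sums this series to the stated exponential.
\end{proof}

The orientation of $L$ affects only signs, and plays no role in what follows.

\section{The concave function}\label{sec:function}

\begin{theorem}\label{thm:main}
Let $\cB$ be the base of a toric-focus system on a closed connected symplectic manifold, and assume that $\partial\cB\ne\emptyset$. Then $x\mapsto\Psi(L_x)$ is finite on $\cB^\circ$ and extends to a continuous function $\Psi\colon\cB\to[0,+\infty)$ with the following properties.

{\rm(i)} $\Psi$ is concave along every straight line.

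{\rm(ii)} Near each boundary point, $\Psi$ is the minimum of the elliptic actions. It is positive in the interior.

{\rm(iii)} Near each point of $\cB^\circ$, $\Psi$ is the minimum of finitely many non-constant integral affine functions.

{\rm(iv)} On each orthant of a small box, $\Psi$ is the minimum of finitely many affine functions. In particular $\Psi$ is piecewise linear.
\end{theorem}

\begin{proof}
\underline{Step 1: the regular interior.}
Fix $x_0\in\cB^\circ$ and a tame $J$. For $x$ near $x_0$, choose a diffeomorphism $\varphi_x$ of $M$ which maps $L_{x_0}$ to $L_x$ by a translation in action-angle coordinates, and which is so close to the identity that $\varphi_x^*\omega-\frac12\omega$ tames $J$. By Theorem \ref{thm:fukaya}(iii), we may use the same operations, and hence the same set $\mathcal N$, for all these fibers. So
\begin{equation}\label{eq:local}
\Psi(L_x)=\min_{\beta\in\mathcal N}\big(\omega_{x_0}(\beta)+\langle\partial\beta,x-x_0\rangle\big).
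\end{equation}
In particular, the set where $\Psi$ is finite is open and closed in $\cB^\circ$.

Suppose that $\Psi(L_{x_0})$ is finite. Since $\omega_x\ge\frac12\omega_{x_0}$ on $\Gamma_J$, only finitely many classes matter in \eqref{eq:local}. After shrinking the neighborhood, only those which realize the minimum at $x_0$ matter. By Proposition \ref{prop:potential}(ii) they have $\partial\beta\ne0$. This proves (iii), and concavity along regular lines, wherever $\Psi$ is finite.

\underline{Step 2: regular boundary points.}
Let $x_0$ be a regular point with $e\ge1$ elliptic components. By the normal form \cite{MZ}, a neighborhood of its fiber is identified with an open set in $\mathbb C^e\times(\mathbb C^*)^{n-e}$ carrying the standard torus fibration. Choose $J$ to be standard there.

By the monotonicity lemma there is $\hbar>0$ such that, for all $x\in\cB^\circ$ near $x_0$, every non-constant $J$-holomorphic sphere, and every $J$-holomorphic disc on $L_x$ which leaves this neighborhood, has area at least $\hbar$. The discs which stay inside are Blaschke products in the first $e$ factors and are constant in the others. Their classes are sums of the classes $\beta_1,\dots,\beta_e$ of the coordinate discs, which have index two and areas $\ell_i(x)$.

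Take $x$ with $\min_i\ell_i(x)<\hbar$, and let $i$ realize the minimum. No non-zero element of $\Gamma_J$ has smaller area than $\beta_i$. The discs in the class $\beta_i$ are regular, and exactly one passes through each point of $L_x$; see \cite{CO}. By Theorem \ref{thm:fukaya}(iv) and Proposition \ref{prop:potential}(iii), $W_{\beta_i}=\pm e^{\langle\partial\beta_i,b\rangle}$, which is not constant. Hence $\Psi=\min_i\ell_i$ near $x_0$.

Since $\cB^\circ$ is connected, $\Psi$ is finite on all of it.

\underline{Step 3: focus points on the boundary.}
For such a point $x$, the points $x^\pm$ are regular boundary points. Step 2 and Lemma \ref{lem:vertical} show that $\Psi=\min_i\ell_i$ at the regular points near $x$. This formula gives the extension there.

\underline{Step 4: focus points in the interior.}
Let $x$ be such a point. Fix a basis of directions transverse to all the walls. For almost every $y$ near $x$, the straight line through $y$ in one of these directions avoids the focus points, and it stays in a fixed box for a time $|\tau|\le\tau_0$ which does not depend on $y$.

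A positive concave function $f$ on $[-\tau_0,\tau_0]$ satisfies $|f'(0)|\le f(0)/\tau_0$. Therefore $\log\Psi$ is Lipschitz near $x$ in the interior of each orthant. So $\Psi$ is bounded above and away from zero, and its slopes are bounded.

These slopes lie in a lattice, so there are finitely many of them. A concave function on a convex set with finitely many slopes is the minimum of finitely many affine functions. Thus $\Psi$ extends to each closed orthant. Two extensions to adjacent orthants agree at the regular points of their common wall, which are dense in it. This proves continuity and (iv), and (i) follows by continuity.
\end{proof}

\begin{remark}{\rm
No holomorphic disc near a focus-focus fiber had to be analyzed. Steps 1 and 2 apply to any Lagrangian torus fibration of a closed manifold which has a connected regular set and an elliptic singular fiber.}
\end{remark}

\section{Global convexity}\label{sec:global}

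Throughout this section $\cB$ and $\Psi$ are as in Theorem \ref{thm:main}. We write $C_t=\{\Psi\ge t\}$ and $T=\max\Psi$, and we call $\Sigma=C_T$ the \textbf{\textit{spine}} of $\cB$. By concavity, each $C_t$ contains every straight segment whose ends lie in it.

Boxes are taken so small that $\Psi-\Psi(x)$ is positively homogeneous in the coordinates centered at $x$.

\subsection{Retraction onto the spine}\hfill

Boxes with several focus-focus components need not be convex \cite[\S7.3]{RWZ}. The next lemma is a sufficient substitute.

\begin{lemma}\label{lem:local}
Let $Q$ be a box and $t\in\RR$. If $Q\cap\{\Psi>t\}$ is not empty, then it is contractible and its closure is $Q\cap C_t$.
\end{lemma}

\begin{proof}
The map $\rho=(F,L)$ projects $Q$ onto a rectangular parallelepiped. Its fibers are parallelepipeds which vary continuously, and $\Psi$ is concave on each of them. Let $\Phi$ be the maximum of $\Psi$ along the fibers. It is a continuous function on $\rho(Q)$.

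We claim that $\Phi$ is concave. This is clear on the image of each orthant. Consider a segment in $\rho(Q)$ which crosses one wall transversally and meets no other. Lift its ends to points $a,b$ where the maxima are attained. By Lemma \ref{lem:chords}, some straight line in $Q$ from $a$ to $b$ projects affinely onto the segment, and $\Psi$ is concave along it. So $\Phi$ is concave along such segments. It follows that $\Phi$ is concave along generic segments, and by continuity along all of them.

The set $Q\cap\{\Psi>t\}$ is open in $Q$. It projects onto the convex set $\{\Phi>t\}$ with convex fibers. A partition of unity gives a continuous section, and fiberwise linear contraction retracts the set onto this section. Hence it is contractible.

Finally, let $y\in Q\cap C_t$. Since $\Phi$ is concave and exceeds $t$ somewhere, there are points $z\in Q$ with $\Psi(z)>t$ and $\rho(z)$ arbitrarily close to $\rho(y)$. Such a point $z$ lies in a common orthant with $y$, and then $\Psi>t$ on the segment $(y,z]$.
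\end{proof}

\begin{theorem}\label{thm:spine}
The spine $\Sigma$ is a connected compact polyhedron of dimension at most $n-1$, and it is a deformation retract of $\cB$. Every point $x\notin\Sigma$ is a limit of points where $\Psi>\Psi(x)$.
\end{theorem}

\begin{proof}
Since $\Psi$ is piecewise linear and nowhere locally constant, $\Sigma$ is a polyhedron with empty interior. Triangulate $\cB$ so that $\Psi$ is affine on each simplex, and let $0=t_0<\dots<t_r=T$ be its values at the vertices. Then $\{\Psi>t_j\}$ deformation retracts onto $C_{t_{j+1}}$.

Suppose that $C_t$ is connected, where $t=t_j<T$. By Lemma \ref{lem:local}, the closure of $\{\Psi>t\}$ is open in $C_t$. So it is all of $C_t$.

For a box $Q$ centered at a point of the level $\{\Psi=t\}$, the set $Q\cap C_t$ is a cone, and $Q\cap\{\Psi>t\}$ is contractible. Thus the inclusion $\{\Psi>t\}\subset C_t$ is locally a homotopy equivalence, and therefore it is one globally \cite{EK}. Hence $C_{t_{j+1}}\subset C_{t_j}$ is a homotopy equivalence, and $C_{t_{j+1}}$ is connected.

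We conclude by induction, starting from $C_0=\cB$. The last assertion was obtained above for the levels $t_j$, and it is clear for the other levels.
\end{proof}

\subsection{Connectedness of the boundary}\hfill

We call an interior point \textbf{\textit{flat}} if, near it, $\Psi$ is a function of one non-constant single-valued affine function $p$. At a focus point this means that $p$ is a combination of the $F_i$ and $L_j$. We use two criteria.

(a) A regular point $x$ is flat if $\Psi$ is constant near $x$ on a hyperplane through $x$. Indeed, each affine function which realizes the minimum at $x$ attains its own minimum on that hyperplane at $x$, and so is constant on it.

(b) A focus point $x$ is flat if $x^+$ and $x^-$ are flat with the same function $p=p(F,L)$. This is Lemma \ref{lem:vertical}.

\begin{theorem}\label{thm:connected}
Suppose that $\partial\cB$ is disconnected, or that $\pi_1(\partial\cB)\to\pi_1(\cB)$ is not onto. Then $\Sigma$ is a closed hypersurface, $\cB$ has no corners, and $\cB$ is an interval bundle over $\Sigma$.

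In particular $\partial\cB$ has at most two components, and it is connected as soon as the system has a point with two elliptic components.
\end{theorem}

\begin{proof}
The universal cover $\widetilde\cB$ has disconnected boundary. By Lefschetz duality and Theorem \ref{thm:spine}, with coefficients in $\ZZ/2$,
\[
0\ne H_1(\widetilde\cB,\partial\widetilde\cB)\cong H^{n-1}_c(\widetilde\cB)\cong H^{n-1}_c(\widetilde\Sigma).
\]
So $\widetilde\Sigma$ carries a non-zero locally finite $(n-1)$-cycle $z$.

\underline{Step 1: every point of $\Sigma$ is flat.}
Let $x$ be in the support of $z$. If $x$ is regular, then $\Sigma$ is convex near $x$. So the support is a hyperplane near $x$, and (a) applies.

Let $x$ be a focus point. Some orthant $O$ at $x$ contains an $(n-1)$-dimensional piece of the support. The convex set $\Sigma\cap O$ then lies in a hyperplane $\{p=0\}$, with $p$ linear in the coordinates. As $z$ has no boundary, its support contains all of $O\cap\{p=0\}$. (If this hyperplane is a wall, note that the orthant on its other side also meets $\Sigma$ only in the wall.)

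Suppose that $p$ involves $G_i$. Then $z$ continues across the wall $\{F_i=0\}$ into the adjacent orthant, along a hyperplane with the same trace on the wall. Take points $a,b\in\Sigma$ in these two orthants with $F_i(a)=-\varepsilon$ and $F_i(b)=\varepsilon$. Let their coordinates other than $F_i,G_i$ be equal, with $F_j\ne0$ for $j\neq i$, and very small compared with $\varepsilon$.

The two chords from $a$ to $b$ cross the wall on the same line parallel to $\partial_{G_i}$, at distance $k_i\varepsilon/2$ from each other. This line meets $\Sigma$ in a single point $c_0$, which is very close to $x$. One chord is straight, so it lies in $\Sigma$ and passes through $c_0$. By Lemma \ref{lem:chords} the other chord is then straight as well: if it is the right chord it crosses at $c_0+\frac{k_i\varepsilon}2\partial_{G_i}$, on the right side, and if it is the left chord it crosses at $c_0-\frac{k_i\varepsilon}2\partial_{G_i}$, on the left side. So it also lies in $\Sigma$, a contradiction.

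Thus $p=p(F,L)$. The regular points $x^\pm$ lie in $O\cap\{p=0\}$, so they are flat with the function $p$, and $x$ is flat by (b).

Near a flat point, $\Sigma$ is the hypersurface $\{p=0\}$, and a non-zero cycle must cover it. So the support of $z$ is open and closed in the connected space $\widetilde\Sigma$. This completes Step 1.

\underline{Step 2: every interior point is flat.}
Otherwise choose a non-flat point $x$ at which $t=\Psi(x)$ is as large as possible. Then $0<t<T$, and all points where $\Psi>t$ are flat.

At a flat point, $\Psi$ can fail to be affine only along a level set. On the other hand, inside an orthant at $x$, the set where $\Psi$ is not affine is a cone with vertex $x$, and $\Psi$ is not constant along those of its rays on which $\Psi>t$. So in each orthant $O$ which meets $\{\Psi>t\}$ there is a linear function $p$ such that
\[
O\cap\{\Psi>t\}=O\cap\{p>0\},\qquad \Psi=t+p\ \text{ on this set},\qquad \Psi\le t+p\ \text{ on }O.
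\]
Such an orthant exists by Theorem \ref{thm:spine}. If $x$ is regular, then (a) shows that $x$ is flat. The same argument shows that every regular point of this level is flat.

Let $x$ be a focus point, and suppose that $G_i$ has a positive coefficient in $p$. Then $\{p>0\}$ contains an open piece of the right side of the wall $\{F_i=0\}$. There $\Psi$ is affine across the wall, because it is not constant along the wall. So on the adjacent orthant $p$ continues as the function which is linear when $G_i$ is replaced by $G_i'$.

Choose $a,b$ as in Step 1, this time on $\{p=0\}$, so that $\Psi(a)=\Psi(b)=t$. The right chord crosses the wall at a point $c_0$ very close to $x$, with $p(c_0)=0$. The left chord crosses at $c=c_0-\frac{k_i\varepsilon}2\partial_{G_i}$, on the left side, so it is straight. Concavity gives $\Psi(c)\ge t$, whereas $\Psi(c)\le t+p(c)<t$. A negative coefficient is excluded in the same way, with left and right exchanged.

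Hence $p=p(F,L)$. The points $x^\pm$ are regular points of the level $t$, so they are flat with the function $p$. By (b), $x$ is flat, a contradiction.

\underline{Step 3.}
Near a corner, the function $\min_i\ell_i$ has non-flat interior points, so there are no corners. The local functions $p$ are smooth submersions. Their level sets form a foliation of $\cB$, tangent to the boundary, and $\Psi$ is strictly monotone across the leaves away from $\Sigma$. The integral curves of a transverse line field exhibit $\cB$ as an interval bundle over $\Sigma$.
\end{proof}

\subsection{Monotone manifolds}\hfill

\begin{theorem}\label{thm:monotone}
Let $\cB$ be the base of a toric-focus system on a closed connected symplectic manifold with $[\omega]=\lambda c_1(M)$, $\lambda>0$. Then $\partial\cB\ne\emptyset$, the spine is a single point $O$, and $\cB$ is homeomorphic to a closed ball. Every point of $\cB$ is joined to $O$ by a straight line. The group $\pi_1(M)$ is finite and Abelian.
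\end{theorem}

\begin{proof}
Choose a compatible almost complex structure. The exterior product of the Hamiltonian vector fields of a local momentum map is a section of $\Lambda^n_{\mathbb C}TM$. It vanishes exactly at the singular points, and elsewhere its direction is globally defined up to sign. If there were no elliptic points, the singular set would have codimension at least four, and $c_1(M)$ would be zero over $\RR$. So $\partial\cB\ne\emptyset$.

Choose a unitary connection on $\Lambda^n_{\mathbb C}TM$ whose Chern form is $\omega/\lambda$. In the above trivialization, a constant multiple of its connection form is a primitive $\alpha$ of $\omega$ over $\cB^\circ$. By Stokes' theorem,
\[
\omega_x(\beta)=\tfrac\lambda2\,\mu(\beta)+\langle\partial\beta,R(x)\rangle,\qquad R(x)=[\alpha|_{L_x}]\in H^1(L_x;\RR)=T_x\cB .
\]
The periods of $\alpha$ are action functions. So in each affine chart, $R$ is the Euler vector field of some center.

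In a box, these centers agree in the coordinates $(F,G,L)$, because the coordinates are affine across the left sides of the walls. Agreement across the right sides then forces $F_i=0$ at the center. Thus $R$ generates a local flow $\phi_s$ on the whole interior of $\cB$, which acts by homotheties in every box. It preserves the walls, and its orbits are straight lines.

The classes in \eqref{eq:local} have $\mu=2$. Therefore
\[
(\Psi-\lambda)\circ\phi_s=e^s(\Psi-\lambda).
\]
If $T\neq\lambda$, the flow in one direction would increase $\Psi$ beyond its maximum. So $T=\lambda$, and the flow preserves $\Sigma$ for all times.

The polyhedron $\Sigma$ is made of pieces of rational affine subspaces. If $d$ is its dimension, then it has a finite positive $d$-dimensional lattice volume, which $\phi_s$ multiplies by $e^{ds}$. Hence $d=0$, and $\Sigma$ is a point $O$ by Theorem \ref{thm:spine}.

Every orbit converges to $O$ as $s\to-\infty$, and reaches the boundary in finite positive time. In a box at $O$ the flow is radial, so a small superlevel set of $\Psi$ is a star-shaped ball. The flow identifies its complement with a collar. This proves the assertions on $\cB$.

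The regular part of $M$ has a complement of codimension at least two, so its fundamental group maps onto $\pi_1(M)$. The group $\pi_1(\cB^\circ)$ is normally generated by meridians of the focus loci. The fundamental group of a neighborhood of a focus-focus fiber is generated by a nearby regular torus. It follows that $\pi_1(M)$ is a quotient of the lattice $\pi_1(L_x)$.

The slopes of $\Psi$ near $O$ are boundaries of classes in the monoids $\Gamma_J$, so they are trivial in $\pi_1(M)$. Read in the coordinates $(F,G,L)$, they span the cotangent space, since $O$ is a strict maximum. So $\pi_1(M)$ is finite.
\end{proof}

\section{Three degrees of freedom}\label{sec:three}

When $n=3$ the spine has dimension at most two, and the theory of affine surfaces applies to it. We use two known facts about a compact connected integral affine surface with focus points.

- If it is closed, then its Euler characteristic is one twelfth of the sum of the indices of the focus points, and so is non-negative \cite{KS,LS}.

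- If it is orientable and has non-empty locally convex boundary, then it is a disc or an annulus \cite[\S8.2]{RWZ}.

\begin{lemma}\label{lem:surface}
If $n=3$, then $\Sigma$ is a point, an interval, a circle, a disc, an annulus, a M\"obius band, or a closed surface with non-negative Euler characteristic.
\end{lemma}

\begin{proof}
Near a regular point, $\Sigma$ is a convex polyhedron. A box $Q$ at a focus point of $\Sigma$ has one wall $\{F=0\}$ and two orthants. Let $\Sigma^\pm$ and $\Sigma^0$ be the intersections of $\Sigma$ with the orthants and with the wall. They are convex polyhedra. If $\Sigma\cap Q$ lies in one orthant, it is again an ordinary convex polyhedron.

Otherwise, any $a\in\Sigma^-\setminus\Sigma^0$ and $b\in\Sigma^+\setminus\Sigma^0$ are joined by a straight chord, which lies in $\Sigma$. Fixing one end and varying the other, we see that $\Sigma^0$ has codimension one in both $\Sigma^+$ and $\Sigma^-$. So $\Sigma\cap Q$ consists of two convex polyhedra glued along a common facet. Thus $\Sigma$ is a connected manifold with boundary, and we are done unless it has dimension two.

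In that case $\Sigma^0$ is a segment, and there are two possibilities.

\underline{Case 1.} $\Sigma^0$ is parallel to $\partial_G$. Then $\Sigma^\pm$ lie in planes $\{L=c_\pm F\}$, and $c_+=c_-$ because $F$ and $L$ are affine along chords. This common slice is a two-dimensional box with one focus point, and $\Sigma\cap Q$ is a convex subset of it.

\underline{Case 2.} $\Sigma^0$ is not parallel to $\partial_G$. By Lemma \ref{lem:chords}, the two chords joining a pair $(a,b)$ cannot both be straight. The pairs with a straight left chord and those with a straight right chord form two disjoint closed sets, which cover the connected space of pairs. So one of these sets is everything. Then $\Sigma\cap Q$ is an ordinary convex polygon in the corresponding coordinates.

Therefore $\Sigma$ is an integral affine surface with focus points whose boundary is locally convex. The two facts above, applied to $\Sigma$ or to its orientation cover, give the list.
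\end{proof}

\begin{theorem}\label{thm:three}
Let $\cB$ be the base of a toric-focus system on a closed connected symplectic six-manifold, with $\partial\cB\ne\emptyset$. Then $\cB$ is homeomorphic to one of the following:
\begin{itemize}
\item[(i)] a ball;
\item[(ii)] a solid torus or a solid Klein bottle;
\item[(iii)] an interval bundle over the sphere, the projective plane, the torus or the Klein bottle.
\end{itemize}
In case {\rm(iii)} the base has no corners. Every manifold in this list occurs.
\end{theorem}

\begin{proof}
For $t$ slightly less than $T$, the set $C_t$ is a regular neighborhood of $\Sigma$. We check that $\Psi$ has no critical points, in the PL sense, at the levels $0<t<T$.

Let $\Psi(x)=t$. The link of $x$ is a two-sphere. By Lemma \ref{lem:local} and Theorem \ref{thm:spine}, the set $\{\Psi>t\}$ meets it in a non-empty contractible open set, whose closure is the trace of $C_t$. By the same lemma, applied at the nearby points of the level, this open set is locally connected at each point of its frontier. So its closure is a disc, bounded by the trace of the level set. Thus $\Psi$ is PL equivalent near $x$ to a coordinate function.

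Near $\partial\cB$ the formula $\Psi=\min_i\ell_i$ gives a collar. It follows that $\cB$ is a regular neighborhood of $\Sigma$ with a collar attached; see \cite{RS}.

By Lemma \ref{lem:surface}, either $\Sigma$ collapses to a point or to a circle, or it is one of the four closed surfaces. This gives the three cases. In case (iii), Theorem \ref{thm:connected} applies and shows that there are no corners.

It remains to give examples. The ball is the base of $\mathbb{CP}^3$, and the solid torus is the base of $\mathbb{CP}^2\times\mathbb T^2$. For the solid Klein bottle, divide $S^2\times S^2\times\mathbb T^2$ by the involution which exchanges the two spheres and translates the base circle of $\mathbb T^2$ by half a period.

Each of the four closed surfaces $N$ is the base of a toric-focus system on a closed four-manifold $X$ \cite{LS}, and then $X\times S^2$ has base $N\times[0,1]$. A non-trivial interval bundle over $N$ corresponds to a double cover of $N$, and so to a double cover $\widetilde X$ of $X$. It is the base of $(\widetilde X\times S^2)/\ZZ_2$, where $\ZZ_2$ acts on $S^2$ by the half-turn about a horizontal axis.
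\end{proof}

\begin{remark}{\rm
If the system has a global momentum map, then $\cB$ immerses in $\RR^3$ and is orientable. Six types remain: the ball, the solid torus, $S^2\times[0,1]$, $\mathbb T^2\times[0,1]$, and the orientable interval bundles over the projective plane and over the Klein bottle.}
\end{remark}

\end{document}
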